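\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}\newcommand{\bY}{\overline Y}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
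\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wall}{Wall}\DeclareMathOperator{\Uni}{Uni}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Perverse coherent sheaves on resolutions of $\C^2/\Gamma$]
{Perverse coherent sheaves on resolutions of $\C^2/\Gamma$:\\ quivers, walls and chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper studies framed sheaves on a resolution $\pi\colon Y\to\C^2/\Gamma$, where $\Gamma$ is any finite subgroup of $\mathrm{GL}_2(\C)$. Let $C_1,\dots,C_n$ be the exceptional curves and let $\zeta\in\R^n$. For a sheaf $F$ with compact support and $c_1(F)=\alpha=\sum\alpha_iC_i$, put
\[
\chi_\zeta(F)=\chi(F)+\zeta\cdot\alpha,\qquad \zeta\cdot\alpha=\textstyle\sum\zeta_i\alpha_i .
\]
We call a coherent sheaf $E$ \emph{$\zeta$-semistable} if
\begin{enumerate}
\item $\chi_\zeta(F)\le0$ for every subsheaf $F$ of $E$ with compact support,
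\item $\chi_\zeta(F)\ge0$ for every quotient $F$ of $E$ with compact support.
\end{enumerate}
A nonzero $E$ is \emph{$\zeta$-stable} if moreover the inequalities are strict for $F\ne0,E$. The parameter $\zeta$ lies on a \emph{wall} if some nonzero sheaf with compact support is $\zeta$-semistable.

Our model is the theorem of Nakajima and Yoshioka \cite{NY} for the blowup of $\C^2$ at one point. There the walls are the integers. In each chamber, the stable representations of King's quiver \cite{Ki1} correspond to the framed sheaves which are torsion free off the exceptional curve and satisfy two vanishing conditions on homomorphisms. They note that there is a similar picture for $\Gamma\subset\mathrm{SL}_2(\C)$, where the walls are the affine root hyperplanes \cite{KN,Na2}. They leave open the case of the other subgroups of $\mathrm{GL}_2(\C)$.

We extend their theorem to every $\Gamma$, every resolution and every chamber. Each chamber is a simplex, and its $n+1$ facets give $n+1$ vanishing conditions. The main point is then to find the walls, and we do this for the minimal resolution and every $\Gamma$. If one forgets the self-intersection numbers, the dual graph is a Dynkin diagram. The walls lie in its affine root hyperplanes, but in general \emph{they do not fill them}. Up to reflections in $(-2)$-curves, $\zeta$ is on a wall exactly when a multiplicative eigenvalue problem for \emph{unitary} matrices has a solution. For $D_4$ with a central $(-3)$-curve, for example, the walls of the highest root are tetrahedra covering one third of its hyperplanes.

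Part of the analysis applies to all rational surface singularities. We find the walls whenever the fundamental cycle is reduced, and we prove analogues of the theorems of Gabriel and Kac for all minimal resolutions. We do not find the walls of an arbitrary resolution; see Remark~\ref{rem:sharp}.

Let us indicate the sources of our methods. ADHM descriptions on other surfaces are given in \cite{He,BBLR}. Ours combines the bundles of Wunram and Van den Bergh \cite{Wu,VdB} with a derived form of the ADHM construction. For $\PP^2$ such a form is due to Gammelgaard \cite{Ga}, and corner algebras are used for $\Gamma\subset\mathrm{SL}_2(\C)$ in \cite{GG}. Perverse coherent sheaves attached to a local projective generator are studied by Yoshioka \cite{Yo}. The shape of the chambers comes from silting theory \cite{As,KY}. Tilting bundles in relative dimension one are also the subject of \cite{To}, which we have not compared with our results; we claim no novelty for their link with chambers. Vilches \cite{Vi} treats a closely related genericity condition for ADE configurations of $(-2)$-curves and for certain chains. Our \S\ref{sec:red} is modelled on the factorization of theta functions \cite{NR}, and \S\ref{sec:roots} on Kac's use of reflections \cite{Kac}.

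\subsection*{Notations}
We may and do assume that $\Gamma$ acts freely on $\C^2\setminus0$. It may be trivial. Let $R=\C[x,y]^\Gamma$, and let $\fm$ be the ideal of the origin. The resolution $\pi$ is projective, and an isomorphism away from the origin. The reduced curve $C=\bigcup C_i$ is a tree of smooth rational curves with dual graph $\Delta$. The fundamental cycle $Z$ satisfies $\fm\cO_Y=\cO(-Z)$ \cite{Ar}. We use the orbifold compactification
\[
\bY=Y\cup[(\PP^2\setminus0)/\Gamma]=Y\sqcup\ell,\qquad \ell=[\PP^1/\Gamma].
\]
A \emph{compact sheaf} is a coherent sheaf on $Y$ with compact support, and its \emph{class} is its first Chern class. We write $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

\section{Quiver description -- Main results}

\subsection{Preliminary}
Let $W$ be a representation of $\Gamma$. A \emph{framed sheaf} is a coherent sheaf $E$ on $\bY$, locally free near $\ell$, with an isomorphism $E|_\ell\cong W\otimes\cO_\ell$. For $W=0$ this is a compact sheaf.

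The $\zeta$-semistable compact sheaves are pure of dimension one. They form an abelian category of finite length, whose simple objects are the stable sheaves. Let $\Wall(Y)$ be the set of $\zeta$ for which this category is nonzero. A \emph{chamber} is a connected component of the complement of the closure of $\Wall(Y)$. A stable compact sheaf has only scalar endomorphisms, so it is killed by $\fm$ and is an $\cO_Z$-module.

Over the completion of $R$ there are indecomposable, globally generated bundles $T_0=\cO,T_1,\dots,T_n$ with $c_1(T_i)\cdot C_j=\delta_{ij}$, whose sum $T$ is a tilting bundle \cite[\S3.5]{VdB}. The reflexive hull of $\pi_*T_i$ is the completion of $(\rho_i\otimes\C[x,y])^\Gamma$ for a representation $\rho_i$. Thus $\pi_*T_i$ is the completion of a submodule $M_i$ of finite colength. From now on $T_i$ denotes the bundle $\pi^*M_i/\text{torsion}$ on $Y$, extended to $\bY$ by $\rho_i\otimes\cO$. Put
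\[
r_i=\dim\rho_i,\qquad\rho=\textstyle\bigoplus\rho_i,\qquad\Lambda=\End(T|_Y).
\]
The bundle $T|_Y$ is tilting, as this can be checked after completing at the points of the base.

Let $A_0$ be the algebra whose right modules are the ADHM data
\[
B_1,B_2\in\End V,\quad \mathsf i\colon W\to V,\quad\mathsf j\colon V\to W,\qquad[B_1,B_2]+\mathsf{ij}=0 .
\]
Its vertex idempotents are $e_V,e_W$. The group $\mathrm{GL}_2(\C)$ acts on $B_1,B_2$ as on $x,y$, fixes $\mathsf i$, and acts on $\mathsf j$ as on $x\wedge y$. Let $\sigma$ be the sum of the irreducible representations of $\Gamma$. With $\rho_V=\rho$ and $\rho_W=\sigma$, put
\[
A(\rho)=\bigoplus_{a,b\in\{V,W\}}\bigl(\Hom(\rho_b,\rho_a)\otimes e_aA_0e_b\bigr)^\Gamma,\qquad
\Lambda(\rho)=(\End\rho\otimes\C[x,y])^\Gamma .
\]
Setting $e_W=0$, $B_1=x$, $B_2=y$ gives a surjection $A(\rho)\to\Lambda(\rho)$. Restriction to $Y\setminus C$ embeds $\Lambda$ in $\Lambda(\rho)$ with finite codimension.

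\begin{Definition}
Let $A\subset A(\rho)$ be the inverse image of $\Lambda$.
\end{Definition}

This algebra is finitely generated (Lemma~\ref{lem:fg}). So it is given by a finite quiver with relations, whose vertices are $0,\dots,n$ and the irreducible representations of $\Gamma$. A module $N$ has spaces $V_0,\dots,V_n$ at the former, and the multiplicity spaces of a representation $W$ at the latter. Define $\zeta_0$ by $\sum_{i=0}^nr_i\zeta_i=-1$, and put $\theta(N)=\sum_{i=0}^n\zeta_i\dim V_i$. We call $N$ \emph{$\zeta$-semistable} if $\theta\le0$ on its submodules with $W=0$ and $\theta\ge0$ on its quotients with $W=0$. Stability is defined by strict inequalities as before. Put
\[
\Omega=\bigl\{\zeta\in\R^n \bigm| 1+\textstyle\sum_{i=1}^nr_i\min(\zeta_i,0)>0\bigr\}.
\]
Tensoring with the line bundles $\det T_i$ translates the parameter for sheaves by $\Z^n$. Every $\zeta$ can be moved into $\Omega$ in this way.

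\begin{Definition}
A \emph{unitary solution} for $\zeta$ consists of finite dimensional Hermitian spaces $H_1,\dots,H_n$, not all zero, and a unitary operator $u_{ij}$ on $H_i$ for each neighbour $j$ of $i$ in $\Delta$, such that
\begin{enumerate}
\item $\prod_ju_{ij}=\ee(-\zeta_i)$ on $H_i$ for every $i$,
\item $u_{ij}$ and $u_{ji}^{-1}$ have the same eigenvalues different from $1$, with the same multiplicities.
\end{enumerate}
Let $\Uni(\Delta)$ be the set of $\zeta$ for which a solution exists. It does not depend on the order of the factors in (1).
\end{Definition}

\subsection{The statements}

\begin{Theorem}\label{thm:main}
Let $Y$ be any resolution of $\C^2/\Gamma$.

\textup{(1)} For $\zeta\in\Omega$, the moduli stack of $\zeta$-semistable framed sheaves is isomorphic to that of $\zeta$-semistable $A$-modules with the same fixed $W$. The isomorphism preserves stability, and $V_i=\Ext^1(T_i(\ell),E)$. If $W\ne0$, the GIT quotient of the stable modules by $\prod\mathrm{GL}(V_i)$ is a fine moduli scheme of stable framed sheaves.

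\textup{(2)} Every chamber is an open simplex
\[
\{\zeta\mid\chi_\zeta(S_k)>0\ (k\in I_+),\ \chi_\zeta(S_k)<0\ (k\in I_-)\},\qquad I_+\sqcup I_-=\{0,\dots,n\},
\]
where $S_k$ is a compact sheaf which is stable on the $k$th open facet. For $\zeta$ in the chamber, a nonzero framed sheaf $E$ is $\zeta$-semistable if and only if it is $\zeta$-stable, if and only if
\begin{enumerate}
\item[(a)] $\Hom(E,S_k)=0$ for $k\in I_-$,
\item[(b)] $\Hom(S_k,E)=0$ for $k\in I_+$,
\item[(c)] $E$ is torsion free outside $C$.
\end{enumerate}
There is a vector bundle $G$ near $C$, depending only on the chamber, such that \textup{(a)} means $R^1\pi_*(G^\vee\otimes E)=0$, and \textup{(b)} means that $\pi_*(G^\vee\otimes E)$ has no nonzero section supported at the origin.
\end{Theorem}

For the blowup of $\C^2$ we have $T=\cO\oplus\cO(-C)$. Then $A$ is obtained from $A_0$ by doubling the vertex $V$ and omitting the empty word from $V_1$ to $V_0$. This is King's algebra, with relation $B_1dB_2-B_2dB_1+\mathsf{ij}=0$, where $d$ is the empty word from $V_0$ to $V_1$. The domain $\Omega$ is $\{\zeta_0<0\}$. The chamber $m-1<\zeta_1<m$ has $\cO_C(-m-1)$ in (a) and $\cO_C(-m)$ in (b). So this case is the main theorem of \cite{NY}.

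We regard the $C_i$ as the simple roots of the Kac--Moody algebra of the graph $\Delta$. Its Cartan pairing has $(C_i,C_i)=2$, whatever $C_i^2$ is. Let $\cW_Y$ be the group generated by the simple reflections $s_i$ with $C_i^2=-2$. It acts on parameters by duality.

\begin{Theorem}\label{thm:walls}
Let $Y$ be the minimal resolution of $\C^2/\Gamma$. Then
\[
\Wall(Y)=\cW_Y\cdot\Uni(\Delta).
\]
This is a locally finite union of closed polyhedra of codimension one, lying in the hyperplanes $\zeta\cdot\alpha\in\Z$, where $\alpha$ is a root of the Dynkin diagram $\Delta$. It is the union of all these hyperplanes if and only if every curve with $C_i^2\le-3$ has coefficient $1$ in the highest root.
\end{Theorem}

Explicit inequalities are given in \S\ref{subsec:ex}. In the next theorem, $\Wall(Y)$ is defined using sheaves supported on $C$.

\begin{Theorem}\label{thm:tree}
Let $C$ be a nodal tree of smooth rational curves in a smooth complex surface $Y$.

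\textup{(1)} A nonzero $\zeta$-semistable $\cO_C$-module exists if and only if $\zeta\in\Uni(\Delta)$. In particular $\Wall(Y)=\Uni(\Delta)$ for every resolution of a rational singularity with reduced fundamental cycle.

\textup{(2)} Suppose that all $C_i^2\le-2$. Then the class of a stable sheaf is a positive root. The set $\Wall(Y)$ lies in a locally finite union of hyperplanes if and only if $\Delta$ is of type $A$, $D$ or $E$.
\end{Theorem}

\section{Construction: modules and complexes}

For a complex $E$ of quasi-coherent sheaves on $\bY$, let $E_\infty$ be its derived pullback to $\PP^1$. Let $\cD(\bY)$ be the full subcategory of the derived category defined by $R\Gamma(E_\infty(-1))=0$. Put
\[
V(E)=\RHom(T(\ell),E)[1],\qquad W(E)=R\Gamma(E_\infty).
\]
Then $E_\infty\cong W(E)\otimes\cO$ for $E\in\cD(\bY)$. We use the same notation on $\PP^2$, with $T=\cO$.

If $E\in\cD(\bY)$ and $V(E)=W(E)=0$, then $E=0$. Indeed $E_\infty=0$, so the maps $E\to E(k\ell)$ are isomorphisms and $E$ is the direct image of $E|_Y$. Hence $\RHom_Y(T,E|_Y)=0$, and $E|_Y=0$.

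\subsection{The plane}
On $\PP^2$, duality for the divisor $\ell$ gives
\begin{equation}\label{eq:dual}
\RHom(\cO_\ell(k),E)=R\Gamma(E_\infty(1-k))[-1].
\end{equation}
So $\cD(\PP^2)$ is the right orthogonal of $L=\cO_\ell(2)$.

\begin{Lemma}\label{lem:plane}
There are $\mathrm{GL}_2(\C)$-equivariant sheaves $U_V\supset\cO(1)$ and $U_W\supset\cO_\ell(1)$ in $\cD(\PP^2)$, with quotients which are increasing unions of iterated extensions of $L$. Their sum $U$ satisfies $\RHom(U,U)=A_0$, equivariantly. Restriction to $\C^2$ induces the above map $A_0\to\C[x,y]$.
\end{Lemma}

\begin{proof}
We have $\cO_\ell(k)_\infty=\cO(k)\oplus\cO(k-1)[1]$. By \eqref{eq:dual}, $\End L=\C$ and $\Ext^2(L,L)=0$, and $\RHom(L,P)$ is concentrated in degree $1$ for $P=\cO(1),\cO_\ell(1)$. The universal extension
\[
0\to P\to P'\to\Ext^1(L,P)\otimes L\to0
\]
has the same property, and $\Ext^1(L,P)\to\Ext^1(L,P')$ is zero. Iterating and taking the union gives $U_V,U_W\in\cD(\PP^2)$. By construction
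\[
\RHom(U,E[1])=V(E)\oplus W(E)\qquad(E\in\cD(\PP^2)).
\]
In particular $U$ is a compact generator of $\cD(\PP^2)$.

Since $W(U)\cong R\Gamma(U_\infty(-2))[1]$, we get
\[
\RHom(U,U)\cong R\Gamma(U(-1))\oplus R\Gamma(U_\infty(-2)).
\]
The right side lies in degree $0$ when $U$ is replaced by $\cO(1)$, $\cO_\ell(1)$ or $L$, hence also for $U$. By Keller's theorem on compact tilting generators \cite{Ke}, $V\oplus W$ identifies $\cD(\PP^2)$ with the derived category of $\End U$.

The modules correspond to those $E$ with $V(E)$ and $W(E)$ in degree $0$. For such $E$, the complexes $R\Gamma(E(-2))\cong R\Gamma(E(-1))$ lie in degree $1$. So does $R\Gamma(E\otimes\Omega^1)$, by the sequence $0\to\cO(-2)^2\to\Omega^1\to\cO_\ell(-2)\to0$. By Beilinson's equivalence, $E$ is functorially a complex
\[
V'\otimes\cO(-1)\xrightarrow{\sum a_kz_k}\widetilde W\otimes\cO\xrightarrow{\sum b_kz_k}V\otimes\cO(1),\qquad \ell=\{z_0=0\}.
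\]
The condition $E\in\cD(\PP^2)$ says that $b_1a_2=-b_2a_1$ is invertible. Thus $V'\cong V$ and $\widetilde W=a_1V'\oplus a_2V'\oplus(\ker b_1\cap\ker b_2)$. As in \cite[\S2.1]{Na1}, the two maps take the form
\[
{}^t(z_0B_1-z_1,\ z_0B_2-z_2,\ z_0\mathsf j),\qquad(z_2-z_0B_2,\ z_0B_1-z_1,\ z_0\mathsf i)
\]
for unique ADHM data. Conversely all ADHM data, of any dimension, give such an $E$. So $\End U$ and $A_0$ have the same modules, compatibly with the forgetful functors, and the algebras are isomorphic. The group action is read off by a linear change of $z_1,z_2$. The restriction map is read off from the data with $V=\C$ and $W=0$, which give shifted skyscraper sheaves.
\end{proof}

\subsection{The resolution}
On $\C^2$ we have $U_V=\cO$ and $U_W=0$, so both sheaves make sense on $\bY$. Put $\cU=(T\otimes U_V)\oplus(\sigma\otimes U_W)$.

\begin{Proposition}\label{prop:equiv}
The functor $\RHom(\cU,-[1])=V\oplus W$ is an equivalence from $\cD(\bY)$ to the derived category of $A$. The same holds over any commutative $\C$-algebra $K$ of finite type, compatibly with base change. A complex $E$ is perfect if and only if $V(E)\oplus W(E)$ is perfect over $K$.
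\end{Proposition}

\begin{proof}
Here $W$ is recorded by its multiplicity spaces. As before, $\cU[-1]$ represents $V\oplus W$, and so $\cU$ is a compact generator.

Replace $T$ by $\rho\otimes\cO$ and $\bY$ by $[\PP^2/\Gamma]$. By Lemma~\ref{lem:plane}, the derived endomorphism algebra of the resulting object is $A(\rho)$. The two objects agree on $[(\PP^2\setminus0)/\Gamma]$. On $Y$ and on $[\C^2/\Gamma]$ their derived endomorphism algebras are $\Lambda$ and $\Lambda(\rho)$. Comparing the two Mayer--Vietoris triangles gives a triangle
\[
\RHom(\cU,\cU)\to A(\rho)\to\Lambda(\rho)/\Lambda .
\]
The second map is surjective, so $\RHom(\cU,\cU)=A$. The products agree, as one sees away from $C$. Keller's theorem now applies to $\cU$ and to $\cU\otimes K$.

If $E$ is perfect, so are $V(E)$ and $W(E)$, since $\bY$ is proper. For the converse, note that $P=T(\ell)\oplus\sigma\otimes(\cO_\ell(1)\oplus\cO_\ell(2))$ is a compact generator of the whole derived category of $\bY$. As $\bY$ is a smooth proper Deligne--Mumford stack, its diagonal lies in the thick subcategory generated by $P^\vee\boxtimes P$ \cite{BLS}. So $E$ lies in the thick subcategory generated by $\RHom(P,E)\otimes P$, which is perfect.
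\end{proof}

\begin{Lemma}\label{lem:fg}
The algebra $A$ is finitely generated.
\end{Lemma}

\begin{proof}
Grade $A_0$ by the length of paths. The algebra $A'=A(\rho\oplus\sigma)$ is generated in degrees $0$ and $1$, since all irreducible representations occur at both vertices. We have $A(\rho)=eA'e$ for an idempotent $e$. The quotient $A'/A'eA'=\Lambda(\rho\oplus\sigma)/(e)$ is a finite $R$-module supported at the origin. So $A'_d\subset A'eA'$ for some $d$.

For $k\ge d+2$, it follows that $eA'_ke=eA'_1A'_dA'_{k-d-1}e$ is spanned by products of elements of $eA'e$ of smaller degree. Hence $A(\rho)$ is finitely generated. So is any subalgebra containing all elements of large degree, and $A$ is one.
\end{proof}

\section{Analysis of stability}

\subsection{Modules and sheaves}
Let $\cM$ be the category of finite dimensional $A$-modules, regarded as complexes on $\bY$. Let $\cM_c$ be the subcategory where $W=0$. It consists of the complexes with compact support for which $\RHom(T,-)$ lies in degree $1$. So it is the category of finite dimensional $\Lambda$-modules. On $\cM_c$ we have $\dim V_i=\alpha_i-r_i\chi$, with $\alpha_0=0$. Therefore $\theta=\chi_\zeta$ there.

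Let $\cT$ and $\cF$ consist of the compact sheaves with $\Ext^1(T,F)=0$ and $\Hom(T,F)=0$ respectively. Since $\Ext^2(T,F)=0$, the category of compact sheaves and $\cM_c$ are tilts of each other \cite[Lemma~1.1.2]{Po}. That is, $(\cT,\cF)$ is a torsion pair in the former, and $(\cF,\cT[-1])$ is one in the latter. A nonzero $F\in\cT$ has $0\le\alpha_i\le r_i\chi(F)$ for all $i$, hence $\chi(F)>0$. It follows that
\begin{equation}\label{eq:pos}
\chi_\zeta(F)>0\qquad(0\ne F\in\cT,\ \zeta\in\Omega).
\end{equation}

\begin{Proposition}\label{prop:compare}
For $\zeta\in\Omega$, the $\zeta$-semistable objects of $\cM$ are exactly the $\zeta$-semistable framed sheaves. The same holds for stable objects.
\end{Proposition}

\begin{proof}
Let $E\in\cM$ be semistable. It is a vector bundle near $\ell$, so $\mathcal H^k(E)$ is compact for $k\ne0$. Suppose that the lowest cohomology sheaf $F$ has degree $k<0$. Then $F[-k]$ is an extension of objects of $\cM[1-k]$ and $\cM[-k]$, and has no nonzero map to $E$. This is absurd. Suppose that the highest one, $F$, has degree $k>0$. From $\Hom(E,\cF[-k])=0$ we get $F\in\cT$, and then $k=1$. The image of $E\to F[-1]$ in $\cM$ is a nonzero object of $\cT[-1]$. It has $\theta<0$ by \eqref{eq:pos}, a contradiction. So $E$ is a sheaf.

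Let $F\subset E$ be a compact subsheaf. As $\Hom(\cT,E)=0$, we have $F\in\cF$. The kernel of $F\to E$ in $\cM$ has no nonzero subobject in $\cF$, so it lies in $\cT[-1]$. Both kernel and image have $\theta\le0$, whence $\chi_\zeta(F)\le0$. Now let $F$ be a compact quotient of $E$, and $F'$ its largest quotient in $\cF$. The cokernel of $E\to F'$ in $\cM$ lies in $\cF$. It is thus a sheaf, and so it vanishes. Hence $\chi_\zeta(F)\ge\chi_\zeta(F')\ge0$.

Conversely let $E$ be a semistable framed sheaf. Then $\Hom(\cT,E)=0$ by \eqref{eq:pos}. It follows that $\Hom(N[k],E)=0=\Hom(E,N[-k])$ for $N\in\cM_c$ and $k\ge1$. The cohomology modules of $V(E)\oplus W(E)$ in nonzero degrees lie in $\cM_c$, so they vanish. Thus $E\in\cM$.

Let $N\in\cM_c$ be a submodule of $E$. The sheaf kernel of $\mathcal H^0(N)\to E$ lies in $\cF\subset\cM$, so it is zero. Hence $\theta(N)\le\chi_\zeta(\mathcal H^0(N))\le0$. Let $N\in\cM_c$ be a quotient module of $E$. As $\Hom(E,\cT[-1])=0$, it lies in $\cF$. The sheaf cokernel of $E\to N$ has no nonzero quotient in $\cF$, so it lies in $\cT$. Both image and cokernel have $\chi_\zeta\ge0$, whence $\theta(N)\ge0$.

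On both sides, the stable objects with $W=0$ are the simple objects among the semistable ones. A semistable object with $W\neq0$ is stable if and only if it has no nonzero map to or from a semistable object with $W=0$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
A perfect complex in a family, all of whose derived fibres lie in degree $0$, is a flat family. This applies both to sheaves and to modules. A framing is an equivariant trivialization of $W(E)$. So Propositions~\ref{prop:equiv} and~\ref{prop:compare} identify the two stacks.

Let $W\ne0$, and let $g$ be an automorphism of a stable module which is the identity on $W$. The image of $g-1$ is both a submodule and a quotient with $W=0$, so $g=1$. Our stability is GIT stability, by \cite{Ki2} applied to the quiver with one framing vertex \cite{CB}. Hence the stack of stable modules is the GIT quotient of the stable locus.
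\end{proof}

\subsection{Chambers}
We use the following facts about a finite dimensional algebra \cite[Theorems~1.3, 1.4]{As}, \cite{KY}. Every chamber for King's stability is the open cone spanned by the classes of the indecomposable summands of a two-term silting complex $\bar P$. For $\theta$ in this cone, a module $N$ has $\Hom(\bar P,N[1])=0$ if and only if $\theta>0$ on its nonzero quotients. It has $\Hom(\bar P,N)=0$ if and only if $\theta<0$ on its nonzero submodules. The tilt $\bar\cB$ at this torsion pair has finite length, and its simple objects give the basis dual to the summands of $\bar P$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The sheaves $\cO_{C_i}(k)$ show that the hyperplanes $\zeta_i\in\Z$ are walls. So after a translation the closure of our chamber is a compact subset of $\Omega$. Stable compact sheaves are killed by $\fm$. By Proposition~\ref{prop:compare}, the cone over our chamber is therefore a chamber for $\bar\Lambda=\Lambda/\fm\Lambda$. Lift its silting complex to a two-term complex $P$ of projective $\Lambda$-modules, and put $G=P\otimes_\Lambda T[-1]$.

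Consider the finite dimensional $\Lambda$-modules supported at $\fm$. Let $\cM^+$ consist of those with $\theta>0$ on nonzero quotients, and $\cM^-$ of those with $\theta<0$ on nonzero submodules. This is a torsion pair, as no nonzero module is semistable. Let $\cB=\langle\cM^-[1],\cM^+\rangle$ be the tilted heart.

A module $N\in\cM^+$ is filtered by the $\fm^kN$, and the factors are $\bar\Lambda$-modules in $\cM^+$. A module in $\cM^-$ is filtered similarly, using the kernels of the $\fm^k$. So $\RHom(G,-)$ sends each nonzero object of $\cB$ to a nonzero space in degree $0$. In particular $\cB$ has finite length, and it consists of all complexes supported on $C$ for which $\RHom(G,-)$ lies in degree $0$.

A simple object of $\cB$ is a module or a shifted module, with only scalar endomorphisms. So it comes from $\bar\cB$, where it is again simple. The classes of the simple objects of $\cB$ span $\Z^{n+1}$. Hence they are all the $n+1$ simple objects of $\bar\cB$. The chamber is the set where $\chi_\zeta$ is positive on them. Being bounded, it is a simplex.

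By \eqref{eq:pos}, $\cO_p[-1]\in\cM^-$ for $p\in C$. So $G$ is a vector bundle near $C$, and $\RHom(G,F)$ lies in degrees $0,1$ for sheaves $F$ supported on $C$. Hence $\cB=\langle\cC^-[1],\cC^+\rangle$ for the torsion pair of such sheaves
\[
\cC^+=\{F\mid\Ext^1(G,F)=0\},\qquad\cC^-=\{F\mid\Hom(G,F)=0\}.
\]
The simple objects are thus of the form $S_k\in\cC^+$ for $k\in I_+$, and $S_k[1]\in\cC^-[1]$ for $k\in I_-$. For $k\in I_+$, a proper nonzero subsheaf $F\subset S_k$ lies in $\cC^-$ by simplicity. As $F[1]$ is not an iterated extension of copies of $S_k$, we have $\chi_\zeta(F)<0$ on the $k$th open facet. So $S_k$ is stable there. The case $k\in I_-$ is dual.

In the chamber, $\chi_\zeta$ is positive on nonzero objects of $\cC^+$ and negative on those of $\cC^-$. So both semistability and stability of $E$ mean that (c) holds and $\Hom(E,\cC^-)=0=\Hom(\cC^+,E)$. A nonzero object of $\cC^+$ has a simple subobject in $\cB$, which must be some $S_k$ with $k\in I_+$. Dually, a nonzero object of $\cC^-$ maps nontrivially to some $S_k$ with $k\in I_-$. Applying this to the images of maps shows that the two vanishing conditions are (a) and (b).

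Finally, (a) says that $E/\fm^kE\in\cC^+$ for all $k$. This means $R^1\pi_*(G^\vee\otimes E)=0$, since the top direct image commutes with base change. And (b) says that the largest subsheaf of $E$ supported on $C$ lies in $\cC^-$.
\end{proof}

\section{Sheaves on the reduced curve}\label{sec:red}

In this section and the next we are in the setting of Theorem~\ref{thm:tree}. A sheaf $F$ of class $\alpha$ is semistable on a closed rational polyhedron in the hyperplane $\chi_\zeta(F)=0$. Indeed there is one inequality for each class $\alpha'\le\alpha$, given by the largest $\chi$ of a subsheaf of that class. In particular, stability of $F$ is an open condition in the hyperplane.

\subsection{Weighted bundles}
A \emph{weighted bundle} on $C_i$ is a vector bundle $F_i$ together with, at each node $p\in C_i$, linearly independent forms $\varphi_a$ on $F_i|_p$ and weights $w_a\in[0,1]$. Write $w(I)=\sum_{a\in I}w_a$. For a subbundle $F'$ put
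\[
c_p(F')=\max\{w(I)\mid(\varphi_a)_{a\in I}\text{ is linearly independent on }F'|_p\}.
\]
We call $F_i$ semistable if
\begin{equation}\label{eq:par}
\chi_\zeta(F')\le\textstyle\sum_pc_p(F')\quad\text{for all $F'$, with equality for $F'=F_i$.}
\end{equation}
Forms of weight $0$ can be dropped. Forms of weight $1$ can be removed by passing to the subsheaf on which they vanish. After that, \eqref{eq:par} is the semistability of a parabolic bundle of degree zero, with $\zeta_i$ accounted for by a scalar weight at one more point. It is an open condition on the forms.

The Mehta--Seshadri theorem (\cite{MS}; see \cite{AW,Be} for $\PP^1$) now reads as follows. A semistable weighted bundle with given rank and weights exists if and only if there are unitary matrices $u_p$ of that size with product $\ee(-\zeta_i)$, the eigenvalues of $u_p$ being the $\ee(-w_a)$ completed by $1$'s.

So for Theorem~\ref{thm:tree}(1) we must compare semistable $\cO_C$-modules with collections of semistable weighted bundles which have weights $w_a$ and $1-w_a$ on the two sides of each node. The last sentence of (1) then follows, since stable sheaves are $\cO_Z$-modules.

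\subsection{From a sheaf to a unitary solution}
Let $F$ be a $\zeta$-semistable $\cO_C$-module of class $\alpha\ne0$. We construct a solution with $\dim H_i=\alpha_i$. By compactness of the unitary groups, its existence is a closed condition on $\zeta$. So we may assume that $\zeta$ is rational. After a translation all $\zeta_i>0$.

Then $F$ is Simpson semistable for a very ample $L$ whose degrees are proportional to $\zeta$. By \cite[Theorem~7.2]{AK}, for $b\gg a\gg0$ there is a map $(L^a)^{\oplus k}\to(L^b)^{\oplus l}$, with $k,l>0$, inducing an isomorphism on $H^*(F\otimes-)$. Here $k>l$, so a general such map is surjective on the curve $C$. Its kernel $G$ is a bundle of rank $r>0$ with $H^*(F\otimes G)=0$. The degrees of $G$ are proportional to $\zeta$, so $\deg G|_{C_i}=r\zeta_i$.

Let $F_i=F|_{C_i}/\text{torsion}$. There is an exact sequence
\[
0\to F\to\textstyle\bigoplus_iF_i\to\bigoplus_pQ_p\to0,
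\]
where $Q_p$ is a quotient of the fibres on both sides of the node $p$. Tensoring with $G$ gives $H^1(F_i\otimes G)=0$ and
\[
\textstyle\bigoplus_iH^0(F_i\otimes G)\cong\bigoplus_pQ_p\otimes G|_p.
\]
Let $\omega_i\in\bigotimes_{p\in C_i}\bigwedge(Q_p\otimes G|_p)$ be the Pl\"ucker vector of $H^0(F_i\otimes G)$. The exterior product of all the $\omega_i$ is nonzero.

By Cauchy's formula, $\bigwedge(Q_p\otimes G|_p)=\bigoplus_\lambda S_\lambda Q_p\otimes S_{\lambda^t}G|_p$, where $\lambda$ runs over the diagrams in a $\dim Q_p\times r$ rectangle. The product to the top degree pairs only complementary diagrams. So there are diagrams $\lambda(i,p)$, complementary on the two sides of each node, such that the corresponding component of every $\omega_i$ is nonzero.

Fix $i$. An irreducible representation is spanned by the translates of a highest weight vector. So there are bases $\varphi_a$ of $Q_p^*$ and $\psi_b$ of $G|_p^*$ such that the forms
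\[
\varphi_a\otimes\psi_b\qquad(p\in C_i,\ b\le\lambda(i,p)_a)
\]
are a basis of $H^0(F_i\otimes G)^*$. The subsheaf of $F_i\otimes G$ on which they vanish has no cohomology. Give $\varphi_a$ the weight $\lambda(i,p)_a/r$. For a subbundle $F'\subset F_i$, the forms at $p$ have rank $rc_p(F')$ on $F'\otimes G$. Taking the Euler characteristic of their kernel in $F'\otimes G$ gives \eqref{eq:par}. The weights on the two sides of a node are complementary, as required.

\subsection{From a unitary solution to a sheaf}
Take semistable weighted bundles $F_i$, with forms $\varphi_a,\varphi'_a$ of weights $w_a,1-w_a$ on the two sides of each node, where $1\le a\le q_p$. For real $t>0$ put $g_t=\diag(t^{w_a})$. Let $F_t$ be the kernel of the map $\bigoplus F_i\to\bigoplus_p\C^{q_p}$ given by $g_t\varphi-\varphi'$. Then $\chi_\zeta(F_t)=0$. We show that $F_t$ is semistable for large $t$.

Otherwise take destabilizing subsheaves along a sequence $t\to\infty$. Let $F'_i\subset F_i$ be the saturations of their images. At a node $p$, let $P_t,P'_t\subset\C^{q_p}$ be the images of the two fibres under $\varphi,\varphi'$, and put $N_t=P_t\cap g_t^{-1}P'_t$. Then
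\begin{equation}\label{eq:destab}
\textstyle\sum_i\chi_\zeta(F'_i)>\sum_p(\dim P_t+\dim P'_t-\dim N_t).
\end{equation}
Passing to a subsequence, assume that $\dim N_t=d$ is constant, $N_t\to N$ and $g_tN_t\to N'$.

Suppose that the Pl\"ucker coordinates $N_I$ and $N'_J$ are nonzero. Then
\[
t^{w(I)-w(J)}=\frac{(g_tN_t)_I}{(g_tN_t)_J}\cdot\frac{(N_t)_J}{(N_t)_I}
\]
is bounded, so $w(I)\le w(J)$. Let $c$ be the largest such $w(I)$, and $c'$ the largest such $d-w(J)$. We obtain $c+c'\le d$.

Choose $h_t,h'_t\in\mathrm{GL}_{q_p}$ tending to $1$ with $h_tN_t=N$ and $h'_tg_tN_t=N'$. For large $t$ the bundles remain semistable with the forms $h_t\varphi$ and $h'_t\varphi'$. For these forms, the two numbers $c_p$ at the node are at most $c+\dim P_t-d$ and $c'+\dim P'_t-d$, since all weights are at most $1$. Adding the inequalities \eqref{eq:par} contradicts \eqref{eq:destab}. This proves Theorem~\ref{thm:tree}(1).

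\section{Reflections and roots}\label{sec:roots}

We work in an analytic neighbourhood of $C$, which we shrink freely. By GAGA this does not change the sheaves supported on $C$. Transversal discs give line bundles of all multidegrees.

\subsection{Reflection in a $(-2)$-curve}

\begin{Lemma}\label{lem:refl}
Let $C_i^2=-2$ and $\zeta_i\notin\Z$. There is a bijection between $\zeta$-stable sheaves of class $\alpha$ and $s_i\zeta$-stable sheaves of class $s_i\alpha$. Corresponding sheaves are locally isomorphic outside $C_i$.
\end{Lemma}

\begin{proof}
After twisting, assume $0<\zeta_i<1$. Put $S=\cO_{C_i}(-1)$ and
\begin{align*}
\cK&=\{F\mid\Hom(S,F)=0=\Hom(F,S(-1))\},\\
\cK'&=\{F\mid\Hom(S(1),F)=0=\Hom(F,S)\}.
\end{align*}
All $\zeta$-stable sheaves lie in $\cK$. If $F\in\cK$ and $F_1\subset F$ maximizes $\chi_\zeta$, then $F_1$ and $F/F_1$ lie in $\cK$. So a nonzero $F\in\cK$ with $\chi_\zeta(F)=0$ is stable if and only if $\chi_\zeta(F_1)<0$ for every exact sequence $0\to F_1\to F\to F_2\to0$ of nonzero objects of $\cK$. The same holds for $\cK'$ and $s_i\zeta$.

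The object $S$ is spherical. So the inverse twist $\Phi$, defined by the triangle
\[
\Phi F\to F\to\RHom(F,S)^*\otimes S,
\]
is an autoequivalence of the derived category with supports on $C$ \cite{ST}. It preserves $\chi$ and acts on classes by $s_i$. We have $\Phi S=S[1]$ and $\Phi(S(-1))=S(1)[-1]$. It suffices to prove $\Phi\cK=\cK'$. By these formulas, we need only show that $\Phi\cK$ and $\Phi^{-1}\cK'$ consist of sheaves.

For $F\in\cK$ we have $\Ext^2(F,S)=\Hom(S,F)^*=0$. The image of $F\to\Hom(F,S)^*\otimes S$ has no nonzero map to $S(-1)$. So it is a sum of copies of $S$, and hence is everything. Thus $\Phi F$ is a sheaf. Dually, for $F\in\cK'$ we have $\Ext^2(S,F)=0$, and the image of $\Hom(S,F)\otimes S\to F$ receives no nonzero map from $S(1)$. It is a sum of copies of $S$, so the map is injective and $\Phi^{-1}F$ is a sheaf.
\end{proof}

If $\zeta_i\in\Z$, then $s_i\zeta-\zeta\in\Z^n$. So $\Wall(Y)$ is invariant under $\cW_Y$, and
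\begin{equation}\label{eq:incl}
\cW_Y\cdot\Uni(\Delta)\subset\Wall(Y).
\end{equation}

\subsection{Changing the self-intersection numbers}
Assume that all $C_i^2\le-2$. Choose $-C_i^2-2$ distinct points on each $C_i$, away from the nodes. At each of them take coordinates $(x,y)$ with $C=\{y=0\}$. Remove a small bidisc, and glue in one with coordinates $(x,y')$ by $y'=xy$ over an annulus in $x$. We obtain a surface $Y_0\supset C$ in which every $C_i$ is a $(-2)$-curve. There is a map $f\colon Y\to Y_0$ which is the identity on $C$. It is $(x,y)\mapsto(x,xy)$ at the chosen points, and a local isomorphism at the other points of $C$.

\begin{Lemma}\label{lem:push}
On pure one-dimensional sheaves supported on $C$, the functor $f_*$ is fully faithful and preserves $\chi$ and the class. A sheaf $F$ is $\zeta$-stable if and only if $f_*F$ is.
\end{Lemma}

\begin{proof}
The functor is restriction of scalars. At a chosen point, $x$ acts injectively on a pure sheaf and $y$ acts nilpotently. So a map of pure sheaves commuting with $x$ and $xy$ commutes with $y$. Likewise a subsheaf of $f_*F$ with pure quotient is preserved by $y$. Stability can be tested on such subsheaves.
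\end{proof}

Call $(\alpha,\zeta)$ \emph{generic} if $\zeta\cdot\alpha\in\Z$, and $\zeta\cdot\gamma\notin\Z$ for all $\gamma\in\Z^n$ not proportional to $\alpha$. This is preserved by reflections. Such $\zeta$ are dense in the polyhedron of a stable sheaf of class $\alpha$.

\begin{Proposition}\label{prop:roots}
On $Y_0$, the class of a stable sheaf is a positive root. If $\alpha$ is a positive real root and $(\alpha,\zeta)$ is generic, there is exactly one $\zeta$-stable sheaf of class $\alpha$ on $Y_0$.
\end{Proposition}

\begin{proof}
If a stable $F$ is supported on one curve $C_i$, then $F\to F(C_i)$ vanishes by stability. So $F$ is a bundle on $C_i$, hence a line bundle.

For any stable sheaf we may assume that $(\alpha,\zeta)$ is generic. As long as $\alpha$ is not simple, Lemma~\ref{lem:refl} applies at every vertex. Lowering the height, we reach either a simple root, or a class with connected support and $(\alpha,C_i)\le0$ for all $i$. The latter is an imaginary root \cite{Kac}. For the second assertion, reflect $\alpha$ through positive roots to a simple root, where the assertion is clear.
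\end{proof}

We need one such sheaf explicitly. Let $\delta$ be the highest root of a Dynkin subgraph. It is the fundamental cycle of the corresponding configuration in $Y_0$, so $\chi(\cO_\delta)=1$ and $H^1(\cO_\delta)=0$. Every nonzero quotient of $\cO_\delta$ therefore has $\chi\ge1$. Hence
\begin{equation}\label{eq:facet}
\cO_\delta\text{ is $\zeta$-stable if $\zeta\cdot\delta=-1$ and $\zeta_i<0$ on the support of $\delta$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tree}(2)]
The first assertion follows from Lemma~\ref{lem:push} and Proposition~\ref{prop:roots}. It gives local finiteness when $\Delta$ is Dynkin.

Otherwise orient $\Delta$ so that each vertex is a source or a sink, and put $L_i=\cO_{C_i}(-1)$. For adjacent vertices $\Ext^1(L_i,L_j)=\C$. So a representation $M$ of this quiver gives an extension
\[
0\to\textstyle\bigoplus_{\text{sinks}}M_j\otimes L_j\to F_M\to\bigoplus_{\text{sources}}M_i\otimes L_i\to0 .
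\]
Every subsheaf has $\chi\le0$. If it has $\chi=0$, then its traces on the two ends are sums of sheaves $M'_i\otimes L_i$, and the $M'_i$ form a subrepresentation. So if $M$ is $\eta$-stable, then $F_M$ is $\varepsilon\eta$-stable for small $\varepsilon>0$.

The quiver has infinitely many indecomposable preprojective representations. Their dimension vectors are distinct real Schur roots, and each of them is stable for some $\eta$ \cite[Theorem~6.1]{Sc}. Thus in every neighbourhood of $0$, the set $\Wall(Y)$ contains open pieces of infinitely many hyperplanes.
\end{proof}

\section{Walls for quotient singularities}

Now $Y$ is the minimal resolution of $\C^2/\Gamma$. By Brieskorn \cite{Br}, $\Delta$ is a chain, or a star with three arms whose determinants are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. An arm of length $l$ has determinant at least $l+1$, with equality only if it consists of $(-2)$-curves. So $\Delta$ is a Dynkin diagram.

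If $\Delta$ is a chain, or if the central curve has self-intersection at most $-3$, then $Z$ is reduced. In the remaining cases of type $E$, either all curves are $(-2)$-curves, or $\Delta=E_6$ with a single exception, a $(-3)$-curve on an arm of length two.

\subsection{Type $D$}
Take a subgraph of type $D_m$, and renumber its curves as
\[
C_{1'}=e_2+e_1,\qquad C_j=e_{j+1}-e_j\quad(1\le j<m).
\]
The central curve is $C_2$. Put $x_j=\zeta\cdot e_j$. Let $k$ be the least $j\ge2$ with $C_j^2\le-3$, or $k=m$ if there is none. For a root $\alpha=e_a+e_b$ with $k<a<b$, consider the condition
\begin{equation}\label{eq:cos}
\min_{j\le k}\cos2\pi x_j\ \le\ \cos2\pi x_a\ \le\ \max_{j\le k}\cos2\pi x_j .
\end{equation}
For the other positive roots we regard \eqref{eq:cos} as always true.

\begin{Lemma}\label{lem:D}
Let $\alpha$ be a positive root of this subgraph, with $(\alpha,\zeta)$ generic.

\textup{(1)} If a $\zeta$-stable sheaf of class $\alpha$ exists on $Y$, then \eqref{eq:cos} holds.

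\textup{(2)} If \eqref{eq:cos} holds, then $\zeta\in\cW_Y\cdot\Uni(\Delta)$.
\end{Lemma}

\begin{proof}
(1) Let $F$ be stable of class $\alpha=e_a+e_b$, with $k<a<b$. The cycle
\[
D=C_{1'}+C_1+2(C_2+\dots+C_{k-1})+C_k+\dots+C_{b-1}
\]
has nonpositive degree on each curve in the support of $\alpha$, and $D\cdot\alpha<0$. So all nonzero subsheaves of $F(D)$ have $\chi_\zeta<0$, and $F\to F(D)$ is zero. Thus $f_*F$ is an $\cO_{C_k}$-module at a general point of $C_k$. On $Y_0$, this property is preserved by twists and by reflections at the vertices other than $k$.

Suppose that \eqref{eq:cos} fails. The integral parameters are generated by $\Z^m$ and $(\frac12,\dots,\frac12)$, and the latter changes the signs of all cosines. The reflections just mentioned give the even signed permutations of $x_1,\dots,x_k$, and all permutations of the other coordinates. Using these operations and genericity, we reach $\alpha=e_{k+1}+e_{k+2}$ and, with $y_j=-x_j$,
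\[
|y_1|<y_2<\dots<y_{k+2},\qquad y_{k+1}+y_{k+2}=1 .
\]
Now $\alpha$ is the highest root of $D_{k+2}$. By \eqref{eq:facet} and Proposition~\ref{prop:roots}, our sheaf has become $\cO_\alpha$. But $\alpha$ has coefficient $2$ at $C_k$, a contradiction.

(2) If all coefficients of $\alpha$ are at most $1$, then $\zeta\cdot\alpha\in\Z$ gives a unitary solution with $\dim H_i=\alpha_i$, by solving inwards from the leaves. The other roots are the $e_a+e_b$ with $3\le a<b$. The group $\cW_Y$ contains the permutations of the indices $2,\dots,k$. If $a\le k$, we move $a$ to $2$ and are in the previous case. If $a>k$, we may arrange by \eqref{eq:cos} that $\cos2\pi x_a$ lies between $\cos2\pi x_1$ and $\cos2\pi x_2$.

Take $H_1=H_{1'}=\C$. For $2\le j<b$, let $H_j$ have a basis indexed by the $s\in\{a,b\}$ with $s>j$. The other spaces are zero. Along the long arm put
\[
u_{j,j+1}=\diag\bigl(\ee(x_s-x_{j+1})\bigr),\qquad u_{j+1,j}=\diag\bigl(\ee(x_{j+1}-x_s)\bigr)\qquad(j\ge2).
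\]
It remains to solve $u_{2,1'}u_{2,1}u_{2,3}=\ee(x_2-x_3)$, where the first two factors have eigenvalues $\{1,\ee(x_2+x_1)\}$ and $\{1,\ee(x_2-x_1)\}$. After rescaling, we need two elements of $\mathrm{SU}(2)$, with eigenvalues $\ee(\pm\frac{x_2+x_1}2)$ and $\ee(\pm\frac{x_2-x_1}2)$, whose product has trace $2\cos2\pi x_a$. Diagonal choices give the traces $2\cos2\pi x_1$ and $2\cos2\pi x_2$. Conjugacy classes are connected, so every intermediate value occurs.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
By Theorem~\ref{thm:tree}(2), stable sheaves have finitely many classes. Consider those whose polyhedra meet a given bounded set. The Euler characteristics defining these polyhedra are bounded above, and very negative ones impose no condition on that set. So $\Wall(Y)$ and $\Uni(\Delta)$ are locally finite unions of closed polyhedra of codimension one, in which the generic points are dense.

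By \eqref{eq:incl}, it now suffices to show that $\zeta\in\cW_Y\cdot\Uni(\Delta)$ when $(\alpha,\zeta)$ is generic and $\alpha$ is the class of a $\zeta$-stable sheaf. If $Z$ is reduced, this is Theorem~\ref{thm:tree}(1). In type $D$ it is Lemma~\ref{lem:D}.

In the remaining cases, use Lemma~\ref{lem:refl} to lower the height of $\alpha$ as far as possible. If $\alpha$ becomes simple we are done. Otherwise $(\alpha,C_j)\le0$ for every $(-2)$-curve $C_j$. Since $(\alpha,\alpha)=2$, we are in the case $E_6$ with one $(-3)$-curve $C_i$, and
\[
2\le\alpha_i\,(\alpha,C_i),\qquad\alpha_i\le2,\qquad(\alpha,C_i)\le1 .
\]
So equality holds throughout, and $\alpha$ is orthogonal to the other curves of its support. Hence it is the highest root of its support. The support is not of type $A$, as $\alpha_i=2$. It is not $E_6$, whose highest root is orthogonal to the two long arms. So it is of type $D$, and Lemma~\ref{lem:D} applies.

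Finally let $\delta$ be the highest root of $\Delta$. Suppose that $\delta_i=1$ whenever $C_i^2\le-3$. At each point chosen in the construction of $Y_0$, a stable sheaf on $Y_0$ is then locally zero or a line bundle on $C$. So it is of the form $f_*F$. By Lemma~\ref{lem:push} and Proposition~\ref{prop:roots}, all root hyperplanes are walls.

Suppose instead that $\delta_i\ge2$ and $C_i^2\le-3$. Take a generic $\zeta$ as in \eqref{eq:facet}. A $\zeta$-stable sheaf $F$ on $Y$ would have class $\delta$, and so $f_*F\cong\cO_\delta$. At a chosen point of $C_i$ we have $y'F\subset xF$. This is false for $\cO_\delta=\cO/(y'^{\,\delta_i})$. So $\zeta\notin\Wall(Y)$.
\end{proof}

\subsection{Examples}\label{subsec:ex}
For cyclic $\Gamma$, the walls are all the affine root hyperplanes of type $A_n$. For type $D$, we combine Lemma~\ref{lem:D} with \eqref{eq:incl} and take closures.

\begin{Corollary}
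Let $\Delta=D_n$, with $k$ as above. Then $\Wall(Y)$ is the union, over $a<b$, of
\begin{enumerate}
\item the hyperplanes $x_a-x_b\in\Z$,
\item the hyperplanes $x_a+x_b\in\Z$ with $a\le k$,
\item the parts of the hyperplanes $x_a+x_b\in\Z$ with $a>k$ on which \eqref{eq:cos} holds.
\end{enumerate}
\end{Corollary}

Take $D_4$ with a central curve of self-intersection at most $-3$. Let $t_1,t_2,t_3\in[0,1]$ be the values of $\zeta$ on the outer curves. When $\zeta\cdot\delta$ is even, the wall of $\delta$ is the tetrahedron
\[
|t_1-t_2|\le t_3\le\min(t_1+t_2,\ 2-t_1-t_2)
\]
of volume $1/3$. The other walls of $\delta$ are its integral translates.

\begin{Remark}\label{rem:sharp}
The formula of Theorem~\ref{thm:walls} does not extend to all rational singularities. Take a $(-3)$-curve meeting four $(-2)$-curves. This configuration is rational, and $Z$ has coefficient $2$ at the centre. Let $(Z,\zeta)$ be generic, with all $\zeta_i<0$ and $\zeta\cdot Z=-1$. As in \eqref{eq:facet}, $\cO_Z$ is $\zeta$-stable. Any $\zeta$-stable sheaf is an $\cO_Z$-module with $\chi>0$. It receives a nonzero map from $\cO_Z$, so it is $\cO_Z$. If $\zeta$ were in $\cW_Y\cdot\Uni(\Delta)$, then Theorem~\ref{thm:tree}(1) and Lemma~\ref{lem:refl} would give a $\zeta$-stable sheaf which is an $\cO_C$-module at a general point of the central curve. So \eqref{eq:incl} is strict here.
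\end{Remark}

\end{document}
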